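\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theorem}[propo]{Theorem}
\newtheorem{corol}[propo]{Corollary}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\title[Restrictions in cross characteristic]
{A gap theorem for restrictions of cross characteristic
representations of finite groups of Lie type}
\author{Claude}
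\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quasisimple group of Lie type over a field with $q$
elements, $V$ a nontrivial $G$-module in cross characteristic, and $H$
a proper subgroup. We prove that $\dim\End_H(V)\geq cq$ for an
absolute constant $c>0$, unless $H$ lies in a parabolic subgroup, in a
subgroup defined over the field with $\sqrt q$ elements, or in the
normalizer of a subgroup from a short list. Both the order of
magnitude and the list are sharp. This reduces the irreducible
restriction problem for all almost quasisimple groups of Lie type over
large fields to parabolic subgroups and the listed ones, uniformly in
the rank and in both characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite quasisimple group of Lie type over $\FF_q$, where
$q$ is a power of a prime $p$, and let $\FF$ be an algebraically
closed field of characteristic $\ell\neq p$. By Aschbacher's Theorem
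\cite{A}, to classify the maximal subgroups of the finite classical
groups one has to know when an irreducible $\FF G$-module $V$ stays
irreducible over a proper subgroup $H$. We show that, outside a few
explicit families of subgroups, $V|_H$ is very far from irreducible:
the dimension of its endomorphism algebra grows at least linearly with
$q$.

Seitz \cite{Se} listed the possible pairs $(G,H)$ with $V|_H$
irreducible when $q>3$ and $H$ is itself of Lie type in characteristic
$p$. For arbitrary $H$ the problem has been studied one family at a
time. Nguyen \cite{N} treated $G_2(q)$, ${}^2B_2(q)$ and
${}^2G_2(q)$. The groups ${}^3D_4(q)$, ${}^2F_4(q)$ and $Sp_6(2^a)$
are treated in \cite{NT}, \cite{HNT} and \cite{SF}, and the linear
groups by Kleshchev and Tiep \cite{KT}. These papers rely on character
tables and decomposition numbers, or on the Dipper--James theory. Our
lower bounds use nothing about $V$ except that $G$ acts nontrivially
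on it.

We fix the following notation. Let $\bG$ be a simple algebraic group
of adjoint type over $K=\overline{\FF}_p$, and let $F$ be a Steinberg
endomorphism such that $S=O^{p'}(\bG^F)$ is simple. We call $F$ a
\emph{Frobenius map} if it is not of Suzuki or Ree type. The parameter
$q$ is the one in the symbols $SU_n(q)$, ${}^3D_4(q)$, and
${}^2B_2(q)$ with $q=2^{2a+1}$. Let $G$ be quasisimple with $G/Z(G)=S$
and $p\nmid|Z(G)|$. Let $\Gamma$ be a finite group with
$G\unlhd\Gamma$ which induces inner-diagonal automorphisms on $S$; for
example $\Gamma=G$. We write $g\mapsto\bar g$ for the resulting
homomorphism $\Gamma\to\bG^F$. Finally, $V$ is a finite-dimensional
$\FF\Gamma$-module on which $G$ acts nontrivially.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let
$H\leq\Gamma$ with $S\not\leq\bar H$. Then
$$\dim\End_H(V)\geq cq,$$
unless one of the following holds:
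\begin{enumerate}
\item[(i)] $\bar H$ lies in a proper $F$-stable parabolic subgroup of
$\bG$;
\item[(ii)] $\bar H\leq\bG^{F_0}$ for a Frobenius map $F_0$ with
$F_0^2=F$;
\item[(iii)] $\bar H$ normalizes a connected $F$-stable subgroup $\bM$
listed in Table I.
\end{enumerate}
In case {\rm(ii)} we have $\dim\End_H(V)\geq c\sqrt q$.
\end{theorem}

\centerline{{\sc Table I.} The exceptional pairs}
\begin{center}
\begin{tabular}{|c|c|c|l|}\hline
Line&$\bG$&$\bM$&Conditions\\\hline
1&$A_{2n-1}$&$C_n$&$n\geq2$\\
2&$C_n$&$C_{n_1}\cdots C_{n_t}$&$t\geq2$, $\sum n_i=n$, $p\neq2$\\
3&$B_n$&$D_n$&$n\geq3$, $p\neq2$\\
4&$D_{n+1}$&$B_n$&$n\geq3$\\
5&$B_3$&$G_2$&\\
6&$D_4$&$G_2$&\\
7&$G_2$&$A_2$&$p\neq3$\\
8&$F_4$&$B_4$ or $D_4$&$p\neq2$\\
9&$E_6$&$F_4$&\\\hline
\end{tabular}
\end{center}

\medskip
In the table, $Sp_{2n}(2^a)$ is regarded as a group of type $B_n$. In
lines 1--4, $\bM$ is the connected stabilizer of a symplectic form
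(line 1), an orthogonal decomposition (line 2), or a nonsingular point
(lines 3 and 4) of the natural module. For $D_4$ this module is taken
up to triality.

A module with $r$ composition factors has an endomorphism algebra of
dimension at most $r^2$. So Theorem \ref{main} also bounds the length
of $V|_H$ from below. In \S6 we show that the exponents $1$ and $1/2$
cannot be improved, and that every line of Table I gives restrictions
of bounded length.

The pairs in Table I appear in the work of Brylinski and Kostant
\cite{BK} on shared nilpotent orbits of complex Lie algebras. In this
sense the two examples $SL_3(q)$ and $SU_3(q)$ found in \cite{N} are
instances of a general pattern. The link with nilpotent orbits is the
following inequality, valid for all $q$ and all subgroups.

\begin{theorem}\label{orbits}
Let $F$ be a Frobenius map and $H\leq G$. Suppose that $H$ has $m$
orbits on a $G$-class of long root elements, and $m'$ orbits on the
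long root subgroups of $G$. Then
$$5\dim\End_H(V)\geq m-10m'.$$
\end{theorem}

In the infinite families of Table I we can also restrict the module.
Let $\bP'$ be the $F$-stable standard parabolic subgroup which
stabilizes a flag of subspaces of dimensions $2$ and $2n-2$ (line 1),
a totally isotropic $2$-space (line 2), or a singular point (lines 3
and 4). Let $Z\leq G$ be the group of rational points of the centre of
its unipotent radical. It is an $\FF_q$-space with a natural
nondegenerate quadratic form. In lines 1 and 2 this form is the
determinant of $2\times2$ matrices. Using its polar form, we identify
the characters of $Z$ with vectors of $Z$.

\begin{theorem}\label{modules}
Suppose that $\bar H$ normalizes a subgroup $\bM$ from lines $1$--$4$
of Table I. Then $\dim\End_H(V)\geq cq$, with $c>0$ absolute, unless
all characters of $Z$ occurring in $V$ are singular.
\end{theorem}

In lines 1 and 2 the exceptional condition says that only characters
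of rank at most one occur. For characterizations of the Weil modules
by local conditions of this kind, see \cite{GMST} and \cite{T}.

Because our bounds are powers of $q$, they survive the addition of
field and graph automorphisms.

\begin{corol}\label{almost}
Let $\Gamma_1$ be a finite group with $G\unlhd\Gamma_1$ and
$C_{\Gamma_1}(G)=Z(\Gamma_1)$. Let $\Gamma$ be its subgroup inducing
inner-diagonal automorphisms on $S$. Let $V$ be an irreducible
$\FF\Gamma_1$-module, nontrivial on $G$, and let
$G\not\leq H_1\leq\Gamma_1$. Then either $H=H_1\cap\Gamma$ is as in
{\rm(i)} or {\rm(iii)} of Theorem \ref{main}, or $V|_{H_1}$ has at
least $cq^{1/4}/\log q$ composition factors, with $c>0$ absolute. In
particular, once $q$ exceeds an absolute constant, $V|_{H_1}$ can be
irreducible only in cases {\rm(i)} and {\rm(iii)}.
\end{corol}

We do not compute $c$, so Theorems \ref{main} and \ref{modules} give
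no information for small $q$. Nor do we decide which of the
exceptional restrictions are irreducible.

Section 2 contains notation and general lemmata. In \S3 we prove
Theorem \ref{orbits}, and in \S4 we obtain Table I from a problem on
algebraic groups. The main results are proved in \S5, apart from the
cases involving Suzuki and Ree groups, which are left to \S7. The
examples are in \S6.

\section{Preliminaries}

\emph{Bounded} means bounded by an absolute constant. By decreasing
$c$, we may assume in all the main results except Theorem \ref{orbits}
that $q$ is larger than any given absolute constant. We identify
$p$-subgroups of $S$ with their unique lifts to $p$-subgroups of $G$.

Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup.
Let $\theta$ be the highest root, $\theta_s$ the highest short root,
and $\bX_\alpha=\{x_\alpha(t)\}$ the root subgroups. Let
$\cO\subset\Lie\bG$ be the orbit of a root vector $e_\theta$. The
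lines in the cone $\cO$ correspond to the long root subgroups $\bX$ of
$\bG$. An element normalizing $\bX$ acts by the same scalar on $\bX$
and on the corresponding line. For a subgroup $Y\leq\bG$ we put
$$A_Y(\bX)=N_Y(\bX)/C_Y(\bX)\leq K^\times.$$
If $F$ is a Frobenius map, the $F$-stable long root subgroups are the
$S$-conjugates of $\bX_\theta$.

We call $p$ \emph{special} if $p=2$ and $\bG$ has type $B_n$, $C_n$
$(n\geq2)$ or $F_4$, or if $p=3$ and $\bG$ has type $G_2$. There is
then a bijective isogeny onto the adjoint group of dual type which
interchanges long and short root subgroups. If $F$ is of Suzuki or Ree
type, put $e=\sqrt{pq}$. With suitable signs, $S$ then contains the
elements $x_\theta(t^e)x_{\theta_s}(t)$ for $t\in\FF_q$.

\begin{lemma}\label{dense}
Let $\mathcal V$ be a rational $\bG$-module on which the elements
$x_\alpha(t)$ act by matrices of bounded degree in $t$. Let
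$v\in\mathcal V$ and let $f$ be a polynomial of bounded degree on
$\mathcal V$. If $q$ is large and $f$ vanishes on $Sv$, then $f$
vanishes on $\bG v$.
\end{lemma}

\begin{proof}
Let $I$ be the space of polynomials of degree at most $\deg f$
vanishing on $Sv$. It is $S$-stable. If $F$ is a Frobenius map, $I$ is
stable under $x_\theta(t)$ for $q$ values of $t$, and hence for all
$t$. Otherwise $I$ is stable under both $\bX_\theta$ and
$\bX_{\theta_s}$, because the functions $t^{ie+j}$ with $i,j$ bounded
are linearly independent on $\FF_q$.

The $S$-conjugates of these root subgroups generate a connected
$F$-stable subgroup containing $S$. Comparing the orders of Sylow
$p$-subgroups, we see that it contains an $F$-stable maximal unipotent
subgroup of $\bG$. It also contains an opposite $S$-conjugate of that
subgroup, so it equals $\bG$. Thus $I$ is $\bG$-stable.
\end{proof}

Suppose that $\bG$ has bounded rank. A closed subgroup has
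\emph{bounded complexity} if it is defined in $GL(\Lie\bG)$ by
polynomials of bounded degree.

\begin{lemma}\label{LP}
Let $\bG$ have bounded rank and $S\not\leq\bar H\leq\bG^F$. Then
either $\bar H\leq\bG^{F_0}$ for a Steinberg endomorphism $F_0$ with
$F=F_0^r$ and $r\geq2$, or $\bar H$ lies in a proper closed $F$-stable
subgroup of bounded complexity.
\end{lemma}

\begin{proof}
By Larsen and Pink \cite[Theorem 0.5]{LP}, $\bG$ has a representation,
defined over $\mathbb Z$ and depending only on the root system, with
the following property. A finite subgroup with the same invariant
subspaces as $\bG$ lies between $\bG^{F_0}$ and its simple derived
group, for some Steinberg endomorphism $F_0$. If this applies to
$\bar H$, then $F$ centralizes that derived group. Hence $F$ is a
power of $F_0$ by \cite[Lemma 2.5.7]{GLS}, and $F\neq F_0$.

Otherwise $\bar H$ lies in a proper subspace stabilizer, which has
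bounded complexity. Intersect its images under all powers of $F$. The
complexity stays bounded, since Frobenius maps preserve the degrees of
defining equations, and an endomorphism of Suzuki or Ree type is a
fixed isogeny composed with a Frobenius map.
\end{proof}

We call a connected reductive subgroup $\bM\leq\bG$ \emph{contracting}
if $0\in\overline{\bM x}$ for every $x\in\cO$.

\begin{lemma}\label{generic}
Let $\bG$ have bounded rank and let $\bM$ have bounded complexity.
Suppose that $\bM^\circ$ is reductive and not contracting. If $q$ is
large, then $|A_{\bM}(\bX)|$ is bounded for some $S$-conjugate $\bX$
of $\bX_\theta$.
\end{lemma}

\begin{proof}
By geometric reductivity, some homogeneous $\bM^\circ$-invariant of
positive degree is nonzero on a dense open subset of $\cO$. On this
subset $A_{\bM^\circ}(\bX)$ is finite, and hence so is
$A_{\bM}(\bX)$.

The sets $A_{\bM}(\bX)$ belong to one definable family over
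algebraically closed fields of all characteristics. By elimination of
quantifiers, the finite ones have bounded size. For the same reason,
the set of $x\in\cO$ with $A_{\bM}(\bX)$ infinite is a Boolean
combination of boundedly many hypersurfaces of bounded degree. It is
not dense, so it lies in the zero set of a polynomial of bounded
degree which is not zero on $\cO$. Now apply Lemma \ref{dense}.
\end{proof}

\section{Endomorphisms and root subgroups}

The idea of comparing $\End(V)$ with a permutation module goes back to
Saxl \cite{Sa}; see also \cite[Lemma 3.1]{KT}. It usually requires the
submodule structure of the permutation module. We avoid this by
separating Bruhat cells with a central element of a Levi subgroup, as
one does for the exponents of a principal series representation.

\begin{lemma}\label{key}
Let $P\leq\Gamma$, let $\chi:P\to A$ be a homomorphism onto an abelian
group, let $Q\unlhd P$ be a $p$-subgroup of $\Ker\chi$, and let
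$h\in P$. Put $\Omega=\Gamma/\Ker\chi$ and $\Omega_0=P/\Ker\chi$, with
$A$ acting on the right. Suppose that $a_1,\dots,a_s\in A$ are such
that each $Q$-orbit on $\Omega\setminus\Omega_0$ contains a point
$\omega$ with $h\omega=\omega a_i$ for some $i$. Put
$$a_0=\chi(h),\qquad b=\sum_{i=1}^s|A:\langle a_0a_i^{-1}\rangle|.$$
Let $E$ be an $\FF\Gamma$-module whose restriction to $P$ contains
$\FF\Omega_0$. Then, for every $H\leq\Gamma$,
$$(s+1)\dim E^H\geq\sum_{HgP}\max\{0,\,|A:\chi(H^g\cap P)|-b\}.$$
\end{lemma}

\begin{proof}
The given embedding extends to a $\Gamma$-homomorphism
$\phi:\FF\Omega\to E$. The algebra $\FF A$ commutes with $\Gamma$ on
$\FF\Omega$, and we write its action on the left. Let
$e_Q=|Q|^{-1}\sum_{u\in Q}u$. Define $c_j,f\in\FF A$ by
$$\prod_{i=1}^s(z-a_i)=\sum_{j=0}^sc_jz^j,\qquad
f=\prod_{i=1}^s(a_0-a_i).$$
Since $h$ commutes with $e_Q$, the operator
$$D=\prod_{i=1}^s(h-a_i)\,e_Q=\sum_{j=0}^sh^je_Qc_j$$
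kills every point outside $\Omega_0$. It acts as $f$ on
$\FF\Omega_0$.

Suppose that $\xi\in\FF\Omega$ satisfies $\phi(c_j\xi)=0$ for all $j$.
For $g\in\Gamma$ we get
$\phi(Dg\xi)=\sum_jh^je_Qg\,\phi(c_j\xi)=0$. But $Dg\xi$ is the part
of $gf\xi$ supported on $\Omega_0$, and $\phi$ is injective on
$\FF\Omega_0$. As $g$ is arbitrary, $f\xi=0$. Thus the kernel of
$$(\FF\Omega)^H\longrightarrow(E^H)^{s+1},\qquad
\xi\mapsto(\phi(c_j\xi))_j,$$
is killed by $f$, and $(s+1)\dim E^H\geq\dim f(\FF\Omega)^H$.

As an $A$-module, $(\FF\Omega)^H$ is the direct sum of the permutation
modules $\FF[A/\chi(H^g\cap P)]$ over the double cosets $HgP$. On each
summand the kernel of $a_0-a_i$ has dimension at most
$|A:\langle a_0a_i^{-1}\rangle|$. So the kernel of $f$ has dimension
at most $b$.
\end{proof}

In all applications, $E=\End(V)$ and $P$ is the preimage in $\Gamma$
of a standard $F$-stable parabolic subgroup $\bP$, with Levi subgroup
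$\bL\geq\bT$. We take $Q=R_u(\bP)^F$, the map $\chi$ factors through
$\bar P$, and $\bar h\in Z(\bL)$. By the Bruhat decomposition, each
$Q$-orbit on $\Omega$ contains a point $ln\omega_0$ with
$\bar l\in\bL$, $\bar n\in N_S(\bT)$ and $\omega_0\in\Omega_0$. So we
may take
\begin{equation}\label{exponents}
\{a_1,\dots,a_s\}=\{\chi(h^n):\bar n\in N_S(\bT),\ n\notin P\}.
\end{equation}
Fix a generator $\gamma$ of $\FF_q^\times$.

\begin{propo}\label{criterion}
Let $F$ be a Frobenius map. Let $\bX$ be an $F$-stable root subgroup,
which is long unless $p$ is special. Then, for every $H\leq\Gamma$,
$$5\dim\End_H(V)\geq\frac{q-1}{2|A_{\bar H}(\bX)|}-10.$$
\end{propo}

\begin{proof}[Proof of Proposition \ref{criterion} and Theorem
\ref{orbits}]
Passing to the dual type if necessary, we may assume that $\bX$ is
long. Take $\bP=N_{\bG}(\bX_\theta)$, $\chi=\theta$ and
$\bar h=\theta^\vee(\gamma)$. Then $a_0=\gamma^2$, so
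$|A|\geq(q-1)/2$. The elements (\ref{exponents}) are among
$\gamma^{-2},\gamma^{-1},1,\gamma$. Hence $s\leq4$ and
$b\leq4+3+2+1=10$.

The conjugates of $X=\bX_\theta^F\cong\FF_q$ generate $G$, so a
nontrivial character of $X$ occurs in $V$. Its orbit under $A$ is
regular. The projections onto the corresponding eigenspaces of $V$
therefore span a copy of $\FF\Omega_0$ in $\End(V)$.

The proposition follows by keeping one term in Lemma \ref{key}. For
Theorem \ref{orbits}, take $\Gamma=G$. Then $\Omega$ is a class of
long root elements, there are $m'$ double cosets, and the indices
$|A:\chi(H^g\cap P)|$ add up to $m$.
\end{proof}

\section{The contracting subgroups}

For the corresponding classification over $\mathbb C$, see \cite{BK}
and Panyushev \cite{P}. We need an argument valid in every
characteristic. In this section $\bM$ is a contracting subgroup, $\bR$
is a maximal torus of $\bM$, and $\bT$ is a maximal torus of $\bG$
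containing $\bR$. For a nonzero character $\beta$ of $\bR$, put
$\bR_\beta=(\Ker\beta)^\circ$. Let $\Phi_\beta$ be the root system of
$C_{\bG}(\bR_\beta)$. It consists of the roots of $\bG$ whose
restrictions to $\bR$ lie in $\mathbb Q\beta$.

\begin{lemma}\label{roots}
Let $\alpha$ be a long root of $\bG$. Then $\beta=\alpha|_{\bR}$ is a
nonzero multiple of a root of $\bM$, and $\{\pm\alpha\}$ is an
irreducible component of $\Phi_\beta$.
\end{lemma}

\begin{proof}
Let $x\in\cO$. By Kempf \cite[Theorem 3.4 and Corollary 3.5]{Ke}, the
stabilizer of $x$ in $\bM$ lies in a parabolic subgroup of $\bM$, each
maximal torus of which has a cocharacter contracting $x$ to $0$. So if
a torus $\bR'\leq\bM$ fixes $x$, then some cocharacter of
$C_{\bM}(\bR')$ contracts $x$. In particular $\bR$ does not fix
$e_\alpha$, so $\beta\neq0$.

Let $\bJ$ be the simple factor of $C_{\bG}(\bR_\beta)$ having $\alpha$
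as a root. Let $d$ be the dimension of the variety of lines in
$\bJ e_\alpha$. Given a positive system of $\bJ$, the Schubert cell of
a long root $\delta$ has dimension
$$d_\delta=\#\{\eta>0:(\eta,\delta)<0\}.$$
We have $d_\delta+d_{-\delta}=d$. If $\delta>0$, the reflection
$s_\delta$ shows that $d_\delta<d_{-\delta}$. A dominant cocharacter
can contract a vector over the cell of $\delta$ only if $\delta>0$.
Hence the lines contracted by any one cocharacter of $\bR$ form a set
of dimension at most $(d-1)/2$.

Put $\bC=C_{\bM}(\bR_\beta)$. Since $\bR_\beta$ fixes $\bJ e_\alpha$
pointwise, each vector in $\bJ e_\alpha$ is $\bC$-conjugate to one
contracted by a cocharacter $\mu$ of $\bR$. The set contracted by
$\mu$ depends only on the sign of $\langle\beta,\mu\rangle$, and it is
stable under a Borel subgroup of $\bC$. Let $\epsilon\in\{0,1\}$ be
the semisimple rank of $\bC$. Then $d\leq\epsilon+(d-1)/2$, so
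$\epsilon=d=1$. This proves both assertions.
\end{proof}

\begin{propo}\label{class}
Let $\bM$ be a proper contracting subgroup, and assume that $p\neq2$
if $\bG$ has type $C_n$ with $n\geq3$. Then $\bM$ lies in a subgroup
$\bM_1$ from Table I, where the conditions on $p$ are ignored and
$n=2$ is allowed in line $3$. The subgroup $\bM_1$ is stable under
$N_{\bG}(\bM)$ and under every Frobenius map stabilizing $\bM$. In
types $B_2$, $G_2$ and $F_4$, the group $\bM$ contains $\bT$ and all
its long root subgroups.
\end{propo}

\begin{proof}
The long roots span the rational character space, so $\bM$ is
semisimple by Lemma \ref{roots}.

\medskip
{\bf Case 1}: types $B_2$, $G_2$, $F_4$.

Here the roots in the plane spanned by two nonproportional long roots
form an irreducible system. By Lemma \ref{roots}, the two roots have
nonproportional restrictions. So $\bM$ has at least $2$, $3$, $12$
positive roots, respectively. This forces $\bR=\bT$, and then every
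long root is a root of $\bM$. Take $\bM_1=\bM$.

\medskip
{\bf Case 2}: type $C_n$, $p$ odd.

Let $\pm\varepsilon_i$ be the weights of the natural module $W$. As in
Case 1, the $\varepsilon_i|_{\bR}$ are pairwise nonproportional. Apply
the proof of Lemma \ref{roots} to $\alpha=2\varepsilon_i$. The derived
group of $\bC$ maps isogenously onto the adjoint group of $\bJ$, so
$\varepsilon_i|_{\bR}=p^k\beta/2$ for a root $\beta$ of $\bM$. Since
$p$ is odd, $\beta/2$ pairs integrally with all coroots of $\bM$. Thus
$\beta$ is a long root of a simple factor of type $C_m$, $m\geq1$.

If $\bM$ is simple, then $m\geq n$ and $\bM=\bG$. So $\bM$ has several
simple factors, and each weight of $W$ belongs to exactly one of them.
Therefore $W$ is the orthogonal sum of the commutator spaces of these
factors. Let $\bM_1$ be the connected stabilizer of this
decomposition.

\medskip
{\bf Case 3}: types $A$, $D$, $E$, and $B_n$ with $n\geq3$.

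By Lemma \ref{roots}, no root of $\bG$ vanishes on $\bR$. For a short
root $\varepsilon_i$ of $B_n$, this holds because
$\varepsilon_j\pm\varepsilon_i$ have nonproportional restrictions. So
$\bT=C_{\bG}(\bR)$, and the Weyl group of $\bM$ embeds in that of
$\bG$. Let $\beta$ be a root of $\bM$. Then $\Phi_\beta$ is nonempty
and all its components have type $A_1$. The reflection $s_\beta$ lies
in the Weyl group of $\Phi_\beta$ and negates $\beta$. Hence it is the
product of all reflections of $\Phi_\beta$.

In type $B_n$ it follows that $s_\beta$ interchanges $\varepsilon_i$
and $\varepsilon_j$ when $\varepsilon_i-\varepsilon_j\in\Phi_\beta$.
So either all short roots lie in $\bigcup_\beta\Phi_\beta$, or none
does. In the second case $\bM$, being generated by the groups
$C_{\bM}(\bR_\beta)$, lies in the subgroup $\bM_1$ of type $D_n$
generated by the long root subgroups of $\bT$. As all maximal tori of
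$\bM$ are conjugate in $\bM$, this $\bM_1$ depends only on $\bM$. We
may therefore assume that every root of $\bG$ lies in some
$\Phi_\beta$.

The next step is the usual analysis of a folding of Coxeter diagrams;
compare \cite{Mu}. Choose compatible positive systems, with bases
$\Delta$ for $\bG$ and $\Delta_{\bM}$ for $\bM$. For
$\beta\in\Delta_{\bM}$, the positive roots made negative by $s_\beta$
are exactly those in $\Delta_\beta=\Phi_\beta^+$. If such a root were
a sum of two positive roots, then one of the two, and hence both,
would lie in $\Phi_\beta$. This is impossible, so
$\Delta_\beta\subseteq\Delta$. The longest element of the Weyl group
of $\bM$ makes all positive roots of $\bG$ negative. Hence the sets
$\Delta_\beta$ partition $\Delta$.

Let $\beta\neq\beta'$ in $\Delta_{\bM}$, and let $m$ be the order of
$s_\beta s_{\beta'}$. Let $\Psi$ be a component of the root system
with base $\Delta_\beta\cup\Delta_{\beta'}$, having $u$ simple roots
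in $\Delta_\beta$ and $v$ in $\Delta_{\beta'}$. The group
$\langle s_\beta,s_{\beta'}\rangle$ preserves $\Psi$. Counting over
the $m$ root lines of $\bM$ in the plane of $\beta,\beta'$ gives
$|\Psi^+|=m(u+v)/2$. So $\Psi$ has Coxeter number $m$. It is $A_1$ if
$m=2$; $A_2$ if $m=3$; $A_3$ or $B_2$ if $m=4$; and $A_5$, $D_4$ or
$B_3$ if $m=6$.

Thus the map $\Delta\to\Delta_{\bM}$ takes edges to edges and is a
covering over the simple edges. In particular $\bM$ is simple. The map
is not bijective, for otherwise $\bM=\bG$. A tree has no nontrivial
connected covering, so $\bM$ is not simply laced. If $\bM$ has type
$G_2$, then $\bG$ has type $A_5$, $D_4$ or $B_3$.

Otherwise, removing the double edge of $\Delta_{\bM}$ leaves two
paths. Their preimages are disjoint unions of copies of these paths.
Each copy has just one node over an end of the double edge. As
$\Delta$ is connected, there is just one component $\Psi$ over this
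edge, and it must be $A_3$. So $\Delta$ consists of two copies of one
path joined to one copy of the other. Either $(\bG,\bM)$ has type
$(E_6,F_4)$, or $\bM$ has type $B_n$ or $C_n$ and $\bG$ has type
$A_{2n-1}$ or $D_{n+1}$.

We take $\bM_1=\bM$ except in type $A_{2n-1}$. In that type the
natural module has the least possible dimension of a nontrivial
$\bM$-module. It is therefore irreducible, with a unique invariant
symplectic form up to scalars, and we let $\bM_1$ be the stabilizer of
this form.

It remains to identify $\bM$ in type $D_{n+1}$, $n\geq3$. If $\bM$ is
irreducible on the natural module, this is a spin module with $n=3$,
and we apply triality. So we may assume that there is one nontrivial
composition factor and at least one trivial one. By self-duality,
$\bM$ fixes a nonzero vector. This vector is nonsingular because
$\dim\bM>\dim SO_{2n}$, and $\bM$ is its connected stabilizer by
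dimension.
\end{proof}

\section{Proof of main results}

In this section $F$ is a Frobenius map.

\begin{lemma}\label{subfield}
Let $\bar H\leq\bG^{F_0}$, where $F_0$ is a Frobenius map and
$F=F_0^r$. There is an $F$-stable long root subgroup $\bX$ with
$|A_{\bar H}(\bX)|\leq\sqrt q+1$ if $r=2$, and
$|A_{\bar H}(\bX)|\leq2$ if $r\geq3$.
\end{lemma}

\begin{proof}
Write $q=q_0^r$. Two opposite $F_0$-stable long root subgroups
generate a group of type $A_1$, whose root subgroups form a projective
line over $\FF_{q_0}$. Let $\bX$ be a point of degree $r$ on this
line. An element of $\bar H$ acting on $\bX$ by $a$ acts on
$F_0^i(\bX)$ by $a^{q_0^i}$. An element normalizing two distinct
points of the line acts on them by mutually inverse scalars. Hence
$a^{q_0+1}=1$. If there are three such points, then $a^2=1$.
\end{proof}

\begin{theorem}[Reduction Theorem]\label{red}
Let $q$ be large and $S\not\leq\bar H\leq\bG^F$. Then one of the
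following holds:
\begin{enumerate}
\item[(a)] $|A_{\bar H}(\bX)|$ is bounded for some $F$-stable root
subgroup $\bX$, which is long unless $p$ is special;
\item[(b)] $\bar H\leq\bG^{F_0}$ for a Steinberg endomorphism $F_0$
with $F_0^2=F$;
\item[(c)] $\bar H$ is as in {\rm(i)} or {\rm(iii)} of Theorem
\ref{main}.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\bar H\leq\bG^{F_0}$ with $F=F_0^r$ and $r\geq2$. If
$r=2$, then (b) holds. If $r\geq4$ and $F_0$ is of Suzuki or Ree type,
replace it by $F_0^2$. Lemma \ref{subfield} then gives (a) or (b). We
exclude these subfield subgroups from now on.

\medskip
\emph{Groups of bounded rank.} We regard $Sp_{2n}(2^a)$ as having type
$B_n$. By Lemma \ref{LP}, $\bar H$ lies in a proper $F$-stable
subgroup $\bM$ of bounded complexity. If $\bM^\circ$ is not reductive,
the Borel--Tits theorem places $\bM$ in a proper $F$-stable parabolic
subgroup. If $\bM^\circ$ is reductive and not contracting, Lemma
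\ref{generic} gives (a). Otherwise $\bar H$ normalizes the $F$-stable
subgroup $\bM_1$ of Proposition \ref{class}.

This gives (c), unless $p$ is special and $\bM_1$ is in line 3, 7 or
8. In that case the image of $\bM_1$ in the group of dual type has
maximal rank and lacks some long root. By Lemma \ref{roots} it is not
contracting. Its normalizer has bounded complexity, since there are
only finitely many possibilities up to conjugacy. Lemma \ref{generic}
gives (a) with $\bX$ short.

\medskip
\emph{Groups of large rank.} Now $\bG$ is classical, with natural
module $W$ over $K$ of dimension $n$, and we may assume that $n$
exceeds any given absolute constant. Here we regard $Sp_n(2^a)$ as a
symplectic group. To prove (a) we may pass to a subgroup of bounded
index in $\bar H$.

We realize the cone $\cO$ inside $\End(W)$, with $\bG$ acting by
conjugation. In type $A$ its elements are the maps $v\otimes\varphi$
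with $\varphi(v)=0$. If $W$ is symplectic with form $B$, they are the
maps $w\mapsto B(w,v)v$. If $W$ is orthogonal, they are the maps
$$w\mapsto B(w,v)u-B(w,u)v$$
with $\langle u,v\rangle$ a totally singular plane. The last formula
also describes the short root subgroups of a symplectic group with
$p=2$.

Suppose that a homogeneous $\bar H$-invariant polynomial of bounded
degree $d>0$ is not zero on $\cO$. By Lemma \ref{dense}, it is nonzero
on the line of some $F$-stable $\bX$. Then $|A_{\bar H}(\bX)|\leq d$,
and (a) holds. We will mostly use this through the following test.

\smallskip
\noindent$(*)$ \emph{Let $\pi:\End(W)\to\End(W')$ be linear and
$\bar H$-equivariant, where $\bar H$ acts on $\End(W')$ by
conjugation. Let $e_\alpha,h_\alpha,e_{-\alpha}$ be the standard
matrices of a root subgroup $SL_2$ acting on $W$. If
$\pi(e_{\pm\alpha})=0$ and $\pi(h_\alpha)$ is a nonzero diagonal
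matrix of bounded rank, then {\rm(a)} holds.}

\smallskip
Indeed $x=h_\alpha+e_\alpha-e_{-\alpha}$ lies in $\cO$, and a
coefficient of bounded positive degree of the characteristic
polynomial of $\pi(x)$ is nonzero.

By Aschbacher's Theorem, in the form \cite[Theorem 1.2.1]{KL},
$\bar H$ lies in a member of one of the classes $\cC_1,\dots,\cC_8$,
or belongs to the class $\mathcal S$. Parabolic subgroups and the
stabilizers in lines 1--4 of Table I give (c). Subfield subgroups,
including the unitary subgroups of linear groups, have been treated.
The other subgroups fall under the following cases.

\medskip
{\bf Case 1}: $\cC_1$, $\cC_2$, $\cC_3$.

Here $\bar H$ permutes the summands of a decomposition
$W=\bigoplus W_i$, with projections $p_i$. If there is a form, then
either the sum is orthogonal or it has two totally singular summands.
Put $\pi(x)=\sum p_ixp_i$.

In type $A$, take the $SL_2$ acting on two basis vectors from
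different summands. For two totally singular summands, take a
hyperbolic basis adapted to them, and let $\alpha=2\varepsilon_1$ in
the symplectic case and $\alpha=\varepsilon_1+\varepsilon_2$ in the
orthogonal case. For an orthogonal sum with at least two summands of
dimension at least $2$, let $\alpha=\varepsilon_1+\varepsilon_2$,
where $\pm\varepsilon_1$ and $\pm\varepsilon_2$ belong to hyperbolic
pairs in different summands. (If $W$ is symplectic, then $p=2$ since
we are not in line 2, and $\alpha$ is short.) In each case $(*)$
applies.

Outside Table I there remains only an orthogonal sum of $1$-spaces. In
a corresponding basis, $\bar H$ permutes the functions $x_{ij}x_{ji}$
with $i<j$. At an element of $\cO$ supported on four coordinates,
between one and six of them are nonzero. So one of their first six
elementary symmetric functions is a suitable invariant.

\medskip
{\bf Case 2}: $\cC_4$, and $\cC_7$ with two factors.

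A subgroup of index at most $2$ preserves both factors of
$W=W_1\otimes W_2$, where $\dim W_2\geq\dim W_1\geq2$. The form on
$W$, if any, comes from forms on the factors. Let $\pi$ be the partial
trace onto $\End(W_2)$. Choose bases $a_i$ of $W_1$ and $b_j$ of
$W_2$, hyperbolic if there are forms, with $a_1$ singular and
$\langle b_1,b_2\rangle$ totally singular in that case.

In type $A$, take the $SL_2$ acting on $a_1\otimes b_1$ and
$a_2\otimes b_2$. In the symplectic case, take the root corresponding
to the vector $a_1\otimes b_1$. In the orthogonal case, take the root
corresponding to the plane $a_1\otimes\langle b_1,b_2\rangle$. Then
$e_{\pm\alpha}$ has nonzero weight for the diagonal torus of the first
factor, so $\pi$ kills it. The matrix $\pi(h_\alpha)$ is diagonal with
two or four nonzero entries. So $(*)$ applies.

\medskip
{\bf Case 3}: the orthogonal subgroups in $\cC_5$ and $\cC_8$.

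If $\bG$ has type $A$, then $p$ is odd. Let $x^*$ denote the adjoint
of $x$ for the symmetric form, and apply $(*)$ to $\pi(x)=x-x^*$ and
the $SL_2$ of a hyperbolic plane. If $\bG$ is symplectic, then $p=2$.
The transvection group $\bX$ of a rational nonsingular vector
satisfies $A_{\bar H}(\bX)=1$.

\medskip
{\bf Case 4}: $|\bar H|\leq q^{n/4}$.

We claim that any $g\in\bG^F$ normalizes without centralizing a
proportion $O(nq^{2-n/2})$ of the $F$-stable long root subgroups. For
large $n$ this yields an $\bX$ with $A_{\bar H}(\bX)=1$.

We may assume that $g$ is semisimple. Let $gxg^{-1}=ax$ with $a\neq1$.
In type $A$, the vectors $v$ and $\varphi$ belong to different
eigenvalues of $g$. So one of them lies in an eigenspace of dimension
at most $n/2$. In the other types, an eigenspace of dimension larger
than $n/2$ is not totally isotropic. The square of its eigenvalue is
then the multiplier of $g$, so it cannot contain the image of $x$.
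Hence this image contains an eigenvector from an eigenspace of
dimension at most $n/2$.

There are at most $n$ eigenvalues. In the linear, unitary and
symplectic cases, each accounts for a proportion $O(q^{-n/2})$. In the
orthogonal case the eigenvector is defined over $\FF_{q^2}$. The
eigenspace has $O(q^{n/2-1})$ rational points, each on $O(q^{n-4})$
rational totally singular planes. It has $O(q^{n-2})$ other
$\FF_{q^2}$-points, each on at most one rational plane. The total
number of rational totally singular planes is at least $q^{2n-7}$, and
the claim follows.

This case includes $\cC_6$, where $|\bar H|\leq n^{O(\log n)}$. It
also includes $\cC_7$ with $t\geq3$ factors of dimension $m$, where
$n=m^t$ and $|\bar H|\leq q^{O(tm^2)}$.

\medskip
{\bf Case 5}: $\bar H\in\mathcal S$ and $|\bar H|>q^{n/4}$.

This is the only step which uses the classification of finite simple
groups. Let $L$ be the socle of $\bar H$. It is not sporadic. Nor is
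it of Lie type in characteristic other than $p$, since then
$|\bar H|\leq n^{O(\log n)}$ by \cite{LS}. If $L$ is alternating of
large degree $m$, then either $W$ is the fully deleted permutation
module or $n\geq m(m-5)/4$; see the proof of
\cite[Theorem 4.1]{Li}. The second possibility contradicts
$m!>q^{n/4}$. We return to the first one below.

Let $L$ be of Lie type over $\FF_{p^k}$, with simply connected
algebraic group $\bL$. Let $m$ be the least dimension of a nontrivial
$\bL$-module. By Steinberg's theorem, $W$ is a tensor product of $t$
twists of nontrivial restricted $\bL$-modules, indexed by a subset of
$\mathbb Z/k$. Thus $n\geq m^t$. As $W$ is realized over $\FF_{q^2}$,
this subset is stable under translation by $2\log_pq$. Hence
$p^k\leq q^{2t}$ and $|\bar H|\leq q^{O(tm^2)}$. It follows that
$t\leq2$, that $n=O(m^2)$, and that $\bL$ is classical of large rank.

The field automorphisms induced by $\bar H$ preserve the same subset.
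So, after passing to a subgroup of bounded index, $\bar H$ induces
inner-diagonal automorphisms on $L$. By Schur's lemma it then lies in
the image of $\bL$ in $PGL(W)$. If $t=2$, the argument of Case 2
applies, as both factors are self-dual whenever $W$ is.

Let $t=1$. The definition of $\mathcal S$ excludes the natural module
of $\bL$. By L\"ubeck's list of small modules
\cite[Theorem 5.1]{Lu}, up to twist and duality $W$ is the nontrivial
composition factor of the exterior square or (for $p$ odd) of the
symmetric square of the natural module, or of the adjoint module in
type $A$.

If $W$ is not self-dual, then $\bL=SL_m$ and $\bG$ has type $A$. Let
$\rho$ be the action of $\mathfrak{gl}_m$ on $W$. Define
$\pi:\End(W)\to\mathfrak{gl}_m$ by $\tr(\pi(x)y)=\tr(x\rho(y))$. Take
the $SL_2$ acting on the weight spaces $\varepsilon_1+\varepsilon_2$
and $\varepsilon_3+\varepsilon_4$. Then $\pi(e_{\pm\alpha})=0$ by
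weights, and $\pi(h_\alpha)={\rm diag}(1,1,-1,-1,0,\dots,0)$. So $(*)$
applies.

There remain the self-dual modules, including the fully deleted
permutation module. By the definition of $\mathcal S$, the group $\bG$
is symplectic or orthogonal and $\FF_q$ is the field of definition of
$W$. The finite natural module is an $\FF_q$-space $\mathcal A$ of
$m\times m$ matrices, taken modulo its scalar matrices. The group
$\bar H$ acts on it by conjugation, and this action is isometric.
Explicitly, $\mathcal A$ consists of the diagonal, arbitrary, or
Hermitian matrices of trace zero when $L$ is alternating, linear, or
unitary. When $L$ is symplectic or orthogonal, it consists of the
skew-adjoint matrices, or of the self-adjoint matrices of trace zero.
For $p=2$ we take instead the alternating self-adjoint matrices of
Pfaffian trace zero.

In a suitable basis, $\mathcal A$ contains a $5$-dimensional space of
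diagonal matrices supported on at most $12$ coordinates. In it choose
a subspace $\mathcal D$ which is a line if $\bG$ is symplectic, and a
totally singular plane if $\bG$ is orthogonal. Let $\bX$ be the
corresponding root subgroup. An element of $N_{\bar H}(\bX)$ preserves
$\mathcal D$ modulo scalars. Comparing ranks, we see that it preserves
$\mathcal D$ itself when $m>24$. It therefore permutes the at most
$13$ common eigenspaces of $\mathcal D$. If it fixes them all, it
centralizes $\mathcal D$ and hence $\bX$. So
$|A_{\bar H}(\bX)|\leq13!$.
\end{proof}

{\bf Proof of Theorem \ref{main}.} Apply the Reduction Theorem. In
case (a), Proposition \ref{criterion} gives $\dim\End_H(V)\geq cq$. If
$\bar H\leq\bG^{F_0}$ for a Frobenius map with $F_0^2=F$, then Lemma
\ref{subfield} and Proposition \ref{criterion} give
$\dim\End_H(V)\geq c\sqrt q$. There remain case (b) with $F_0$ of
Suzuki or Ree type, and the case where $F$ itself is of this type.
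They are settled in Propositions \ref{twistedsub} and
\ref{twistedgroup}. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{modules}.} We apply Lemma \ref{key} to
$\bP'$. Let $\nu$ be the quadratic form on $Z$, and let $\chi(g)$ be
the factor by which $g$ multiplies it. Then $\chi=\theta+\theta'$,
where $\theta'$ is the lowest root in the centre of the unipotent
radical. It is a long root orthogonal to $\theta$. Take
$\bar h=\theta^\vee(\gamma)\theta'^\vee(\gamma)$. Then
$a_0=\gamma^4$, and the elements (\ref{exponents}) are powers
$\gamma^j$ with $-4\leq j\leq3$. So $s$, $b$ and $|\FF_q^\times:A|$
are bounded.

Suppose that a character $y$ of $Z$ with $\nu(y)\neq0$ occurs in $V$.
For $a\in\nu(y)A$, consider the projection of $V$ onto the sum of the
eigenspaces of all characters $y'$ with $\nu(y')=a$. These projections
span a copy of $\FF\Omega_0$. It is now enough to find $g$ with
$\chi(H^g\cap P)=1$.

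Let $\tau$ be the multiplier character of the form $B$ on $W$. The
group $\bP'$ acts through $\chi$ on a highest weight vector of
$$\Lambda^2W\otimes\Lambda^2W^*,\qquad
(\Lambda^2W)^{\otimes2}\otimes\tau^{-1},\qquad
W^{\otimes2}\otimes\tau^{-1},$$
in line 1, line 2, and lines 3--4, respectively. The orbit of this
vector consists of tensors
$(u\wedge v)\otimes(\varphi\wedge\varphi')$, $(u\wedge v)^{\otimes2}$,
or $v\otimes v$. On it we have the $N_{\bG}(\bM)$-invariant linear
forms
$$\omega(u,v)\,\omega^*(\varphi,\varphi'),\qquad
\sum_{i<j}B_i(u,v)B_j(u,v),\qquad B(v,w)^2.$$
Here $\omega$ is the symplectic form of line 1 and $\omega^*$ is its
dual; the $B_i$ are the components of $B$ in line 2; and $w$ spans the
nonsingular point in lines 3 and 4. None of these forms vanishes
identically on the orbit. By Lemma \ref{dense}, each is nonzero at an
$S$-conjugate of the highest weight vector. An element of $H$ fixing
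the line through that conjugate must fix the vector. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{almost}.} As $G$ is perfect and its
centralizer is central, $G\not\leq H_1$ implies $S\not\leq\bar H$. We
have $|H_1:H|\leq6\log_2q$. If $V|_{H_1}$ has $r$ composition factors,
then $V|_H$ has at most $6r\log_2q$. Hence
$\dim\End_H(V)\leq(6r\log_2q)^2$, and Theorem \ref{main} applies.
\hfill$\Box$

\section{Examples}

In this section $\ell=0$, the group $G$ is split and simply connected
of fixed rank, and $p$ is large. Bounds may depend on the rank. For a
permutation module, $\dim\End_H(V)$ is the number of orbits of $H$ on
pairs. For the Weil module of $Sp_{2n}(q)$ of dimension $q^n$, it is
the number of orbits of $H$ on $\FF_q^{2n}$.

By Witt's lemma, $SO_n(q)$ has $O(q)$ orbits on pairs of points of the
projective space, and $Sp_{2n}(\sqrt q)$ has $O(\sqrt q)$ orbits on
$\FF_q^{2n}$. So both exponents in Theorem \ref{main} are best
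possible. A point stabilizer in $SL_n(q)$ has boundedly many orbits on
pairs of points, so (i) cannot be omitted.

\begin{propo}
For each pair in Table I, let $H\leq G$ be the preimage of $\bM^F$.
For infinitely many $q$ there is a nontrivial irreducible module $V$
with $\dim\End_H(V)$ bounded.
\end{propo}

\begin{proof}
In lines 1 and 5, $H$ has rank $3$ on points and rank $4$ on singular
points, respectively. In line 2 it has $2^t$ orbits on vectors. Take a
nontrivial constituent of the permutation module or of the Weil
module. For line 7 see \cite[Theorem 1.1]{N}.

In lines 3, 4, 8 and 9, take $V$ of the respective degrees
$$\frac{q^{2n}-1}{q^2-1},\quad
\frac{q(q^{n+1}-1)(q^{n-1}+1)}{q^2-1},\quad q^8+q^4+1,\quad
q(q^4+1)(q^6+q^3+1).$$
In line 8 it suffices to treat $D_4$. Let $X\leq H$ be a long root
subgroup, $Q=O_p(N_G(X))$ and $|Q/X|=q^{2d}$. Then
$\dim V=(1+o(1))q^{d+1}$. So the eigenspace $V_\psi$ of a nontrivial
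character $\psi$ of $X$ is the irreducible $Q$-module of dimension
$q^d$, and coset representatives of $Q/X$ form a basis of
$\End(V_\psi)$.

It follows that $\dim\End_{C_H(X)}(V_\psi)$ is at most the number of
orbits of $C_H(X)$ on the orthogonal complement of $(Q\cap H)/X$ in
the symplectic space $Q/X$. This complement is the natural module of
$SL_2(q)$, $SL_2(q)$, $SL_2(q)^3$, or $Sp_6(q)$, respectively. So
there are at most $8$ orbits. Every nontrivial constituent of $V|_H$
contains $\psi$, so there are boundedly many of them.

For the trivial constituents, note that $V$ occurs in a module induced
from a character of order at most $2$ of a parabolic subgroup. This is
the stabilizer of a singular point in lines 3 and 4, and $N_G(X)$ in
lines 8 and 9. In each case $\bM$ has finitely many orbits on the
corresponding variety. In lines 8 and 9 this holds over $\mathbb C$ by
\cite{BK}, and hence for large $p$. By the Lang--Steinberg theorem,
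$H$ has boundedly many orbits on the rational points. So $\dim V^H$ is
bounded.

In line 6, let $q\equiv1\pmod6$ and let $V$ be the constituent of
degree $q(q^2+1)^2$ of the permutation module on singular points. By
\cite[Table I]{N}, the characters of $G_2(q)$ of degree $o(q^5)$ have
degree $1$, $q^3+1$ or $q^4+q^2+1$. They lie in the principal series,
so their multiplicities are at most the number of orbits of a Borel
subgroup of $G_2(q)$ on singular points. This number is bounded, since
the quadric is the union of a flag variety of $G_2$ and the spherical
variety $G_2/SL_3$. The number of other constituents is bounded by
their degrees.
\end{proof}

\section{The cases involving Suzuki and Ree groups}

Let $\bG$ have type $B_2$, $G_2$ or $F_4$, with $p$ special. Let
$\sigma$ be an endomorphism of Suzuki or Ree type whose square is the
Frobenius map over $\FF_q$. We choose $\bT$ and the Borel subgroup to
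be $\sigma$-stable. Then $\sigma$ interchanges $\bX_\theta$ and
$\bX_{\theta_s}$, so
$$\bP=N_{\bG}(\bX_\theta)\cap N_{\bG}(\bX_{\theta_s})$$
is a $\sigma$-stable parabolic subgroup. On it we have
$\theta(\sigma(g))=\theta_s(g)^e$, where $e=\sqrt{pq}$.

Fix a cocharacter $\mu$ of $Z(\bL)$, independent of $q$, which is
positive on the roots of the unipotent radical. Put $t=\mu(\gamma)$.
If $n\in N_{\bG}(\bT)$ represents $w$, then
\begin{equation}\label{twist}
\theta\bigl(t^n\sigma(t^n)\bigr)=
\gamma^{\langle w\theta,\mu\rangle+e\langle w\theta_s,\mu\rangle}.
\end{equation}
For $n\notin\bP$, the pair
$(\langle w\theta,\mu\rangle,\langle w\theta_s,\mu\rangle)$ differs
from the pair for $w=1$. Moreover $e^2\equiv p\pmod{q-1}$. So for
integers $(u,v)\neq(0,0)$, the index of
$\langle\gamma^{u+ev}\rangle$ in $\FF_q^\times$ divides the nonzero
integer $u^2-pv^2$. Consequently, whenever $a_0$ and the elements
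(\ref{exponents}) are given by (\ref{twist}), the numbers $s$, $b$ and
$|\FF_q^\times:A|$ in Lemma \ref{key} are bounded.

\begin{propo}\label{twistedsub}
If $F=\sigma^2$ and $\bar H\leq\bG^\sigma$, then
$\dim\End_H(V)\geq cq$.
\end{propo}

\begin{proof}
Put $X=\bX_\theta^F$ and $Y=\bX_{\theta_s}^F$. We first show that $V$
contains a character of $X\times Y$ which is nontrivial on both
factors. For this we may assume that $V$ is a nontrivial irreducible
$G$-module. Suppose that there is no such character. Then $Y$ acts
trivially on $[V,X]$.

In types $B_2$ and $F_4$, both groups lie in a subgroup $Sp_4(q)$.
There the conjugates of $Y$ under the normalizer of $X$ generate a
group of order $q^3$ containing $X$. So $X$ acts trivially on
$[V,X]\neq0$, which is absurd.

In type $G_2$, call two conjugates $X_1,X_2$ of $X$ adjacent if they
generate a group $\FF_q^2$ whose $q+1$ lines are conjugates of $X$.
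Each nontrivial character of this group is trivial on exactly one
line. Hence
$$\dim\bigl([V,X_1]+[V,X_2]\bigr)=(1+1/q)\dim[V,X].$$
The adjacency graph is the collinearity graph of a generalized
hexagon, and $G$ is generated by boundedly many conjugates of $X$. So
$G$ is generated by a connected set of bounded size, and
$\dim V\leq(1+O(1/q))\dim[V,X]$. Applying $\sigma$, we get the same
bound for $Y$. For large $q$ this forces $[V,X]\cap[V,Y]\neq0$, a
contradiction.

Now put $\chi(g)=\theta(\bar g\sigma(\bar g))$ and $\bar h=t$. The
projections belonging to the $P$-orbit of our character span the
regular module of $P/C_P(XY)$. Since $\chi$ factors through this
group, $\End(V)$ contains $\FF\Omega_0$.

Let $n_0\in\bG^\sigma$ be an involution representing the longest
element $-1$ of the Weyl group. By the Lang--Steinberg theorem, there
is $g\in\bG$ with $\sigma(g)=gn_0$. Then $g\in\bG^F=S$. If
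$y\in\bar H^g\cap\bP$, then $y^{n_0}=\sigma(y)\in\bP$. So $y\in\bL$
and $\theta(\sigma(y))=\theta(y)^{-1}$. Thus $\chi$ is trivial on
$H^g\cap P$, and Lemma \ref{key} gives the result.
\end{proof}

\begin{propo}\label{twistedgroup}
Let $F=\sigma$, and suppose that $\bar H$ is a proper subgroup of $S$
lying in no proper $F$-stable parabolic subgroup. Then
$\dim\End_H(V)\geq cq$.
\end{propo}

\begin{proof}
Take $\chi=\theta$ and $\bar h=t\sigma(t)$, so that (\ref{twist})
applies. The group $P$ acts by the scalars $\chi$ on
$(\bX_\theta\bX_{\theta_s})^\sigma\cong\FF_q$. As in \S3, $\End(V)$
contains $\FF\Omega_0$. By Lemma \ref{key}, it is enough to find $g$
with $|\chi(H^g\cap P)|$ bounded. We use Lemma \ref{LP}.

Suppose that $\bar H$ lies in a proper $\sigma$-stable subgroup $\bM$
of bounded complexity. By the Borel--Tits theorem, $\bM^\circ$ is
reductive. If it were contracting, then by Proposition \ref{class} it
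would contain all long root subgroups of a $\sigma$-stable maximal
torus. It would then contain all the short ones too, and so equal
$\bG$. Hence Lemma \ref{generic} supplies $g$.

Suppose finally that $\bar H\leq\bG^{F_0}$ with $\sigma=F_0^r$. Then
$r\geq3$ is odd, and we may take $\bT$ and the Borel subgroup to be
$F_0$-stable. Let $\bJ$ be generated by the root subgroups of
$\pm\theta$ and $\pm\theta_s$. Then $\bJ^\sigma$ is a Suzuki or Ree
group of rank one, so the $\bJ^\sigma$-conjugates of $\bP$ are
pairwise opposite. The map $F_0$ permutes them nontrivially, and so
has an orbit of length at least $3$. An element of $\bar H$ lying in
one member of this orbit lies in all of them. The corresponding
conjugates of $\chi$ take pairwise inverse values on it, so these
values are $\pm1$. Hence $|\chi(H^g\cap P)|\leq2$ for some $g$.
\end{proof}

This completes the proof of Theorem \ref{main}.

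\end{document}
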